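# Class numbers of complex cubic orders without the trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar and Hoffmann used Arthur's trace formula to prove that the class numbers of the complex cubic orders of regulator at most $x$ have sum asymptotic to $e^{3x}/3x$. We give a short proof using a theta function, Hermite normal form and Weil's bound for a one-variable exponential sum. The proof also gives a power-saving error term.

## 1. Introduction

A complex cubic field $F$ has exactly one real embedding, so we regard it as a subfield of $\mathbb R$. Isomorphic orders are then equal. The unit group of an order $\mathcal O\subset F$ is $\pm\eta^{\mathbb Z}$ for a unique *fundamental unit* $\eta>1$, and the regulator is $R(\mathcal O)=\log\eta$.

A *lattice* is a subgroup $L\subset F$ isomorphic to $\mathbb Z^3$. Its order is $\mathcal O(L)=\{\alpha\in F:\alpha L\subset L\}$, and its class is $\{\alpha L:\alpha\in F^\times\}$. The *class number* $h(\mathcal O)$ is the finite number of classes of lattices with $\mathcal O(L)=\mathcal O$; see [BS, Ch. 2]. Put $\operatorname{Li}(y)=\int_2^y dv/\log v$.

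**Theorem 1.** *Let $\mathcal O$ run over all orders in all complex cubic fields, up to isomorphism. For every $\varepsilon>0$, as $x\to\infty$,*
$$
\sum_{R(\mathcal O)\le x}h(\mathcal O)=\operatorname{Li}(e^{3x})+O_\varepsilon\big(e^{(11/4+\varepsilon)x}\big).
$$
*In particular, the sum is asymptotic to $e^{3x}/3x$.*

**The definition of $h$.** The introduction of [DH] defines $h(\mathcal O)$ without the condition $\mathcal O(L)=\mathcal O$. The proof there, however, uses $h(\mathcal O)$ as the number of primitive conjugacy classes of $\mathrm{SL}_3(\mathbb Z)$, up to inversion, with centralizer ring $\mathcal O$. That number is the $h(\mathcal O)$ defined above, as we show in §6, where we also recover the prime geodesic theorem of [DH]. The condition is necessary: §7 proves that the asymptotic formula is false without it.

### Previous results

Sarnak [Sa] proved the analogous theorem for real quadratic orders. Deitmar [D] proved a weighted cubic version, with an error term, under local conditions at two or more primes. These conditions allow him to work with a compact quotient.

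The unrestricted asymptotic is due to Deitmar and Hoffmann [DH], who give no error term. Their proof uses Arthur's trace formula, Müller's work on the convergence of its spectral side, Speh's classification of the unitary dual, and a Tauberian theorem. I know of no other proof. The later papers [DGS] and [DL] treat the totally real case.

### What is new

The proof below, the error term and the result of §7 are new. The proof occupies §§2–5 and uses no representation theory, spectral theory or analytic continuation. Apart from textbook facts about orders and Poisson summation for a Gaussian, it has a single input. Write $e(z)=e^{2\pi iz}$, and write $\bar r$ for the inverse of $r$ to the relevant modulus.

**Weil's bound** ([W]; see [CP] for an elementary proof). *For a prime $p$ and integers $b,j$ with $p\nmid j$,*
$$
\Big|\sum_{r=1}^{p-1}e\Big(\frac{j(r+b\bar r-\bar r^2)}p\Big)\Big|\le3\sqrt p. \tag{W}
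$$

This is the bound for a rational function with one simple pole and one double pole. It is trivial for $p=2$.

The idea is as follows. Units $1<\lambda\le T$ are roots of polynomials $X^3-aX^2+bX-1$ with $a\ll T$ and $b\ll\sqrt T$. A theta identity expresses the class numbers through the ideals of $\mathbb Z[\lambda]$ of index $n$ up to about $T^{3/2}$. Weil's bound sums the number of these ideals over $a$ with an error of about $\sqrt n\ll T^{3/4}$. Since $a$ has a range of length $T$, we save $T^{1/4}$.

### Sources of the method

Lemma 2 is Hecke's theta argument [H]. It is equivalent to the functional equation and class number formula for Yun's zeta function [Y] of $\mathbb Z[\lambda]$, and we prove it directly. For $\mathrm{SL}_2$, summing a class number formula over the trace goes back to Kuznetsov and Bykovskii; see [SY] and [A].

Deng and Espinosa [DE] set up an approximate functional equation and Poisson summation over cubic polynomials. They evaluate the zero frequency, whose Dirichlet series for determinant $1$ is $\zeta(s)^{-1}\sum\delta(n)n^{-s}$ in the notation of §4. They leave the estimation of the nonzero frequencies open. We use no result from these papers.

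Implied constants may depend on $\varepsilon$ and on a fixed parameter $t$ introduced in §3, but on nothing else.

## 2. Units as points of a plane region

Put
$$
f=f_{a,b}=X^3-aX^2+bX-1,\qquad \Delta=-\operatorname{disc}f=4a^3+4b^3-a^2b^2-18ab+27 .
$$
For $T\ge2$ let
$$
\Omega=\{(a,b)\in\mathbb R^2:\ \Delta>0,\ f(1)<0\le f(T)\},\qquad \Omega_{\mathbb Z}=\Omega\cap\mathbb Z^2 .
$$
The conditions say that $f$ has two non-real roots and a real root $\lambda\in(1,T]$.

If $(a,b)\in\Omega_{\mathbb Z}$, then $f$ is irreducible, since $\pm1$ are not roots. Conversely, a unit $\lambda>1$ of a complex cubic field generates the field and has norm $+1$. Thus $\Omega_{\mathbb Z}$ is in bijection with the units $\lambda\in(1,T]$ of all complex cubic fields.

For $(a,b)\in\Omega_{\mathbb Z}$ define the finite sum
$$
H(a,b)=\sum_{\mathcal O\ni\lambda}h(\mathcal O)R(\mathcal O).
$$
An order $\mathcal O$ contains $\lfloor\log T/R(\mathcal O)\rfloor$ units in $(1,T]$, so
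$$
\Psi(T):=\sum_{\Omega_{\mathbb Z}}H(a,b)=\sum_{\mathcal O}h(\mathcal O)R(\mathcal O)\Big\lfloor\frac{\log T}{R(\mathcal O)}\Big\rfloor. \tag{1}
$$
We shall prove that $\Psi(T)=T^3/3+O(T^{11/4+\varepsilon})$.

Write the non-real roots of $f$ as $\lambda^{-1/2}(c\pm i\sqrt{1-c^2})$. Then $\Omega$ is parametrized by
$$
a=\lambda+2c\lambda^{-1/2},\qquad b=\lambda^{-1}+2c\lambda^{1/2}\qquad(1<\lambda\le T,\ -1<c<1).
$$
With $w=1-2c\lambda^{-3/2}+\lambda^{-3}$, direct computation gives
$$
\sqrt\Delta=2\lambda^{3/2}w\sqrt{1-c^2},\qquad da\,db=2\lambda^{1/2}w\,d\lambda\,dc .
$$
Hence on $\Omega$ we have
$$
|a|\le3T,\qquad |b|\le3\sqrt T,\qquad \sqrt\Delta\le8T^{3/2}. \tag{2}
$$
Since $w=1+O(\lambda^{-3/2})$, we also have
$$
\iint_\Omega\sqrt\Delta\,da\,db=\int_1^T\!\!\int_{-1}^14\lambda^2w^2\sqrt{1-c^2}\,dc\,d\lambda=\frac{2\pi}3T^3+O(T^{3/2}). \tag{3}
$$

## 3. From class numbers to ideals

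Let $\nu_{a,b}(n)$ be the number of ideals of index $n$ in $\mathbb Z[X]/(f_{a,b})$, invertible or not. For $y>0$ put
$$
V(y)=2\int_0^\infty\exp\Big(-\pi z^2-\frac{2\pi y}z\Big)\frac{dz}z .
$$
This function is positive, continuous and strictly decreasing. Fubini's theorem and the inequality $e^{-v}\ll_\sigma v^{-\sigma}$ give, respectively,
$$
\int_0^\infty V(y)\,dy=\frac1{2\pi},\qquad V(y)\ll_\sigma y^{-\sigma}\quad\text{for every }\sigma>0. \tag{4}
$$
For $t>0$ and $(a,b)\in\Omega_{\mathbb Z}$ put
$$
S_t(a,b)=\sum_{n\ge1}\nu_{a,b}(n)\,V\Big(\frac n{t\sqrt\Delta}\Big).
$$

**Lemma 2.** *The series converges, and*
$$
(t-1)H(a,b)=S_t(a,b)-t\,S_{1/t}(a,b).
$$

*Proof.* Let $A=\mathbb Z[\lambda]$ and $F=\mathbb Q(\lambda)$. Fix a non-real embedding $\xi\mapsto\xi'$ of $F$, so that $\mathrm N\xi=\xi|\xi'|^2$. For a lattice $L$, put $D_L=|\operatorname{disc}L|^{1/2}$ and let $L^*$ be its dual under the trace form. Recall that
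$$
L^{**}=L,\quad(\alpha L)^*=\alpha^{-1}L^*,\quad\mathcal O(L^*)=\mathcal O(L),\quad D_{L^*}=D_L^{-1},\quad D_{\alpha L}=|\mathrm N\alpha|D_L .
$$
Recall also that $A^*=f'(\lambda)^{-1}A$ and $|\mathrm Nf'(\lambda)|=D_A^2=\Delta$.

For $z>0$ define
$$
\theta_L(z,t)=\sum_{\xi\in L}\exp\Big(-\pi z^2\xi^2-\frac{2\pi|\xi'|^2}{tzD_L}\Big).
$$
This is the sum of $e^{-\pi\|v\|^2}$ over the image of $L$ under
$$
\xi\mapsto\big(z\xi,\ \sqrt{2/(tzD_L)}\;\xi'\big)\in\mathbb R\times\mathbb C .
$$
The image has covolume $1/t$. Since $\operatorname{Tr}(\xi\beta)=\xi\beta+2\operatorname{Re}(\xi'\beta')$, its Euclidean dual is the complex conjugate of the image attached to $(L^*,1/z,1/t)$. Poisson summation therefore gives
$$
\theta_L(z,t)=t\,\theta_{L^*}(1/z,1/t).
$$

The definition shows that $\theta_{\alpha L}(z,t)=\theta_L(|\alpha|z,t)$. In particular, $\theta_L$ is invariant under $z\mapsto\eta z$, where $\eta$ is the fundamental unit of $\mathcal O(L)$. So $\Theta_L(t)=\int_1^\eta\theta_L(z,t)\,dz/z$ depends only on the class of $L$, and
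$$
\Theta_L(t)=t\,\Theta_{L^*}(1/t). \tag{5}
$$
In $\theta_L$, the term of $\pm\eta^j\xi$ at $z$ equals the term of $\xi$ at $\eta^jz$. The integrals over one orbit of the unit group thus combine to twice an integral over $(0,\infty)$. Separating $\xi=0$, we obtain
$$
\Theta_L(t)=R(\mathcal O(L))+\sum_{\xi\in(L\setminus0)/\mathcal O(L)^\times}V\Big(\frac{|\mathrm N\xi|}{tD_L}\Big). \tag{6}
$$

Now let $L$ run over representatives of the finitely many classes with $\lambda\in\mathcal O(L)$. Duality permutes these classes. Every $A$-stable lattice is therefore of the form $I=f'(\lambda)\xi L^*$ for exactly one $L$ and one $\xi\in F^\times/\mathcal O(L)^\times$. Moreover,
$$
I\subset A\iff L^*\subset(\xi A)^*\iff\xi A\subset L\iff\xi\in L,
$$
and in that case $[A:I]=D_I/D_A=\sqrt\Delta\,|\mathrm N\xi|/D_L$.

Summing (6) over $L$ now gives $\sum_L\Theta_L(t)=H+S_t$, which proves convergence. Summing (5) over $L$ gives $H+S_t=t(H+S_{1/t})$. ∎

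## 4. The average number of ideals

The function $\nu_{a,b}(n)$ is multiplicative in $n$, by the Chinese remainder theorem. We first describe its dependence on $(a,b)$.

Call a subset of $\mathbb Z^2$ an *$(m,q)$-grid* if $b$ runs through one residue class modulo $m$ and, for each such $b$, the coordinate $a$ runs through one residue class modulo $mq$.

**Lemma 3.** *For all $m,q\ge1$ there is a list $\mathcal C(m,q)$ of $(m,q)$-grids, of length $m\varphi(m)\varphi(q)$, such that*
$$
\nu_{a,b}(n)=\sum_{d^3m^2q=n}\ \sum_{C\in\mathcal C(m,q)}\mathbf 1_C(a,b).
$$
*If $\ell$ is squarefree, then $\nu_{a,b}(\ell)$ is the number of roots of $f_{a,b}$ modulo $\ell$.*

*Proof.* Identify $\mathbb Z[X]/(f)$ with the integer polynomials of degree at most $2$. An ideal $I$ of finite index has a $\mathbb Z$-basis $e_0,e_1,e_2$ in which $e_i$ has degree $i$ and positive leading coefficient. Since $Xe_0,Xe_1\in I$, we have
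$$
Xe_0=re_0+qe_1,\qquad Xe_1=ve_0+ue_1+me_2
$$
with integers $r,u,v$ and $m,q\ge1$. Let $d$ be the leading coefficient of $e_2$. Solving for the basis gives $I=dJ$, where
$$
J=\mathbb Z\,mq+\mathbb Z\,m(X-r)+\mathbb Z\,g,\qquad g=(X-r)(X-u)-qv .
$$
The index is $d^3m^2q$. Reducing $e_1$ modulo $e_0$, and then $e_2$ modulo $e_0$ and $e_1$, we can arrange that
$$
0\le r<q,\qquad 0\le u,v<m .
$$
The six parameters are then uniquely determined by $I$.

Conversely, for any such parameters, multiplication by $X$ maps the first two generators of $J$ into $J$. Hence $dJ$ is an ideal exactly when $(a,b)$ lies in
$$
C=\{(a,b)\in\mathbb Z^2:\ f_{a,b}-Xg\in J\}.
$$

The set $C$ is nonempty if and only if some element of $J$ has constant term $-1$, that is, if and only if $\gcd(mq,mr,ru-qv)=1$. This is equivalent to
$$
\gcd(r,q)=1,\qquad\gcd(ru-qv,m)=1. \tag{7}
$$
There are $\varphi(q)$ choices of $r$. For each, the homomorphism $(u,v)\mapsto ru-qv$ maps $(\mathbb Z/m)^2$ onto $\mathbb Z/m$, so there are $m\varphi(m)$ choices of $(u,v)$.

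Assume (7). Then $C$ is a coset of the group of pairs $(\alpha,\beta)$ with $-\alpha X^2+\beta X\in J$. If an element of $J$ has constant term $0$, its coefficient of $g$ is divisible by $m$, because $g(0)$ is prime to $m$. The elements of $J$ with this divisibility property are exactly the polynomials $mP$ with $P\in\mathbb Z[X]$, $\deg P\le2$ and $q\mid P(r)$. As $r$ is invertible modulo $q$, it follows that $C$ is a coset of
$$
\{(m\alpha,m\beta):\ \alpha,\beta\in\mathbb Z,\ \alpha\equiv\bar r\beta\pmod q\}.
$$
So $C$ is an $(m,q)$-grid.

For a squarefree index $\ell$ we must have $d=m=1$ and $q=\ell$. The condition $f-Xg\in J$ then reads $\ell\mid f(r)$. ∎

The next lemma is the usual completion of an exponential sum.

**Lemma 4.** *Let $\ell$ be squarefree, let $b\in\mathbb Z$, and let $\mathcal P$ be a finite arithmetic progression of integers whose difference $D$ is prime to $\ell$. Then*
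$$
\sum_{a\in\mathcal P}\nu_{a,b}(\ell)=\frac{\varphi(\ell)}\ell\,\#\mathcal P+O(\ell^{1/2+\varepsilon}).
$$

*Proof.* The congruence $f_{a,b}(r)\equiv0\pmod\ell$ holds exactly when $r$ is invertible and $a\equiv r+b\bar r-\bar r^2$. Hence
$$
\nu_{a,b}(\ell)=\frac1\ell\sum_{j\bmod\ell}K(j)\,e\Big(\frac{-ja}\ell\Big),\qquad K(j)=\sum_{r\in(\mathbb Z/\ell)^\times}e\Big(\frac{j(r+b\bar r-\bar r^2)}\ell\Big).
$$
The term $j=0$ gives the main term.

By the Chinese remainder theorem, $K(j)$ is a product over $p\mid\ell$ of sums as in (W), with $j$ multiplied by a unit modulo $p$. Using (W) when $p\nmid j$ and the trivial bound otherwise, we get
$$
|K(j)|\le3^{\omega(\ell)}\sqrt{\ell\gcd(j,\ell)},
$$
where $\omega(\ell)$ is the number of prime factors of $\ell$.

For $j\not\equiv0$, choose $j'\equiv jD\pmod\ell$ with $0<|j'|\le\ell/2$. Then $\gcd(j',\ell)=\gcd(j,\ell)$, and the geometric sum $\sum_{a\in\mathcal P}e(-ja/\ell)$ has modulus at most $\ell/(2|j'|)$. With $\tau$ the divisor function, the error is therefore at most
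$$
3^{\omega(\ell)}\sqrt\ell\,\sum_{j'=1}^{\ell}\frac{\gcd(j',\ell)}{j'}\le3^{\omega(\ell)}\sqrt\ell\;\tau(\ell)(1+\log\ell)\ll\ell^{1/2+\varepsilon}.\qquad∎
$$

Define the multiplicative function
$$
\delta(n)=\sum_{d^3m^2q=n}\frac{\varphi(m)}m\,\frac{\varphi(q)}q .
$$
Let $k(n)$ be the product of the prime powers $p^j$ that exactly divide $n$ and have $j\ge2$.

**Proposition 5.** *Let $E=\{(a,b)\in\Omega:\Delta>Y\}$. Uniformly in $T\ge2$, $Y\ge0$ and $n\ge1$,*
$$
\sum_{(a,b)\in E\cap\mathbb Z^2}\nu_{a,b}(n)=\delta(n)\operatorname{area}(E)+O\Big(n^\varepsilon\sqrt{k(n)}\,\big(T+\sqrt{Tn}\big)\Big).
$$

*Proof.* On a horizontal or vertical line, $E$ is defined by two linear inequalities and one cubic inequality. So it meets the line in at most two intervals. Let $|E_b|$ be the length of its slice at height $b$.

Write $n=k\ell$ with $k=k(n)$. Then $\ell$ is squarefree and prime to $k$, so $\nu_{a,b}(n)=\nu_{a,b}(k)\nu_{a,b}(\ell)$. Expand $\nu_{a,b}(k)$ by Lemma 3, and consider one $(m,q)$-grid $C$ in this expansion, with rows $b\equiv b_0\pmod m$.

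By (2), only $O(\sqrt T)$ rows meet $E$. Applying Lemma 4 with $D=mq$ in each row gives
$$
\sum_{(a,b)\in E\cap C}\nu_{a,b}(\ell)=\frac{\delta(\ell)}{mq}\sum_{b\equiv b_0\,(m)}|E_b|+O\big(\sqrt T\,\ell^{1/2+\varepsilon}\big).
$$
Slicing vertically, we have
$$
\sum_{b\equiv b_0\,(m)}|E_b|=\int_{-3T}^{3T}\#\{b\equiv b_0\ (m):(a,b)\in E\}\,da=\frac{\operatorname{area}(E)}m+O(T).
$$
Thus $C$ contributes
$$
\frac{\delta(\ell)\operatorname{area}(E)}{m^2q}+O\Big(\frac T{mq}+\sqrt T\,\ell^{1/2+\varepsilon}\Big).
$$

Summed over all grids, the main terms give $\delta(k)\delta(\ell)\operatorname{area}(E)=\delta(n)\operatorname{area}(E)$. There are $O(k^\varepsilon)$ factorizations $k=d^3m^2q$, each with at most $m^2q\le k$ grids and with $m\le\sqrt k$. So the errors total
$$
O\big(k^\varepsilon(T\sqrt k+k\sqrt T\,\ell^{1/2+\varepsilon})\big).
$$
This is within the stated bound, since $k\sqrt\ell=\sqrt{kn}$. ∎

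## 5. Proof of Theorem 1

Fix $t>0$ and put $N=8tT^{3/2}$. On $\Omega$, the weight $V(n/(t\sqrt\Delta))$ is a continuous increasing function of $\Delta$, and it is at most $V(n/N)$ by (2). For $0<s<V(n/N)$, the set where the weight exceeds $s$ is therefore one of the sets $E$ of Proposition 5. Integrating that proposition over $s$ and summing over $n$, we obtain
$$
\sum_{\Omega_{\mathbb Z}}S_t(a,b)=\iint_\Omega\sum_n\delta(n)V\Big(\frac n{t\sqrt\Delta}\Big)da\,db+O\Big(\sum_nV\Big(\frac nN\Big)n^\varepsilon\sqrt{k(n)}\,\big(T+\sqrt{Tn}\big)\Big). \tag{8}
$$

**The error term.** The series
$$
\sum_n\frac{\sqrt{k(n)}}{n^{1+\varepsilon}}=\prod_p\Big(1+p^{-1-\varepsilon}+\sum_{j\ge2}p^{-j(1/2+\varepsilon)}\Big)
$$
converges. Apply (4) with $\sigma=1+2\varepsilon$ to the part of the error containing $T$, and with $\sigma=\frac32+2\varepsilon$ to the part containing $\sqrt{Tn}$. The error in (8) is then
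$$
\ll TN^{1+2\varepsilon}+\sqrt T\,N^{3/2+2\varepsilon}\ll T^{11/4+3\varepsilon}.
$$

**The main term.** For all $y>0$ we have $\lfloor y\rfloor=y+O(y^{2/3})$, and hence
$$
\sum_{q\le y}\frac{\varphi(q)}q=\sum_{j\ge1}\frac{\mu(j)}j\Big\lfloor\frac yj\Big\rfloor=\frac y{\zeta(2)}+O(y^{2/3}).
$$
Replace $y$ by $y/(d^3m^2)$, multiply by $\varphi(m)/m$, and sum over all $d,m\ge1$. The errors are summable, and $\sum_m\varphi(m)m^{-3}=\zeta(2)/\zeta(3)$. Therefore
$$
\sum_{n\le y}\delta(n)=\frac y{\zeta(2)}\cdot\zeta(3)\cdot\frac{\zeta(2)}{\zeta(3)}+O(y^{2/3})=y+O(y^{2/3})\qquad(y>0). \tag{9}
$$
Partial summation and (4) now give $\sum_n\delta(n)V(n/y)=y/(2\pi)+O(y^{2/3})$ for all $y>0$. By (2) and (3), the integral in (8) equals
$$
\frac t{2\pi}\iint_\Omega\sqrt\Delta\,da\,db+O\Big(\iint_\Omega\Delta^{1/3}\,da\,db\Big)=\frac{tT^3}3+O(T^{5/2}).
$$

After renaming $\varepsilon$, we have shown that
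$$
\sum_{\Omega_{\mathbb Z}}S_t(a,b)=\frac{tT^3}3+O(T^{11/4+\varepsilon}). \tag{10}
$$
Lemma 2 with $t=2$ says that $H=S_2-2S_{1/2}$. Hence
$$
\Psi(T)=\frac{T^3}3+O(T^{11/4+\varepsilon}).
$$

**Removing the regulator.** Put $\vartheta(x)=\sum_{R(\mathcal O)\le x}h(\mathcal O)R(\mathcal O)$. By (1), $\Psi(e^x)=\sum_{j\ge1}\vartheta(x/j)$.

Regulators are bounded away from $0$, since by §2 only finitely many units lie in $(1,2]$. So this sum has $O(x)$ nonzero terms. For $x\ge2$, each term with $j\ge2$ is at most $\Psi(e^{x/2})\ll e^{3x/2}$. Thus
$$
\Psi(e^x)-\vartheta(x)\ll xe^{3x/2}, \tag{11}
$$
and $\vartheta(x)=e^{3x}/3+O(e^{(11/4+\varepsilon)x})$. Finally, partial summation gives
$$
\sum_{R(\mathcal O)\le x}h(\mathcal O)=\int_1^x\frac{d\vartheta(y)}y+O(1)=\int_1^x\frac{e^{3y}}y\,dy+O\big(e^{(11/4+\varepsilon)x}\big).
$$
The last integral is $\operatorname{Li}(e^{3x})+O(1)$. This proves Theorem 1. ∎

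## 6. The prime geodesic theorem

Call $\gamma\in\mathrm{SL}_3(\mathbb Z)$ *primitive* if it is not a proper power. Let $\pi(y)$ count the conjugacy classes of primitive $\gamma$ with two non-real eigenvalues and a real eigenvalue $\lambda$ satisfying $1<\lambda^3\le y$. This is the counting function of [DH], where $\gamma$ is identified with $\gamma^{-1}$ and has norm $\lambda^3$.

**Corollary 6.** $\pi(y)=\operatorname{Li}(y)+O(y^{11/12+\varepsilon})$.

*Proof.* We use the Latimer–MacDuffee correspondence. Let $(a,b)\in\Omega_{\mathbb Z}$. An integer matrix $\gamma$ with characteristic polynomial $f_{a,b}$ makes $\mathbb Z^3$ a $\mathbb Z[\lambda]$-module, isomorphic to a lattice $L\subset\mathbb Q(\lambda)$. This gives a bijection between the $\mathrm{GL}_3(\mathbb Z)$-conjugacy classes of such matrices and the classes of lattices with $\lambda\in\mathcal O(L)$. As $\mathrm{GL}_3(\mathbb Z)=\pm\mathrm{SL}_3(\mathbb Z)$, conjugacy under the two groups is the same.

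The ring of integer matrices commuting with $\gamma$ is $\mathcal O(L)$, and its elements of determinant $1$ are the positive units. So $\gamma$ is primitive exactly when $\lambda$ is the fundamental unit of $\mathcal O(L)$. Each order $\mathcal O$ therefore arises from exactly $h(\mathcal O)$ primitive classes with $\lambda>1$. Hence $\pi(y)=\sum_{3R(\mathcal O)\le\log y}h(\mathcal O)$, and Theorem 1 applies. ∎

## 7. Why the condition $\mathcal O(L)=\mathcal O$ is needed

This section is not used above. The number of isomorphism classes of all nonzero finitely generated $\mathcal O$-submodules of $F$ is
$$
h^+(\mathcal O)=\sum_{\mathcal O'\supseteq\mathcal O}h(\mathcal O').
$$

**Proposition 7.** *For large $x$,*
$$
\sum_{R(\mathcal O)\le x}\big(h^+(\mathcal O)-h(\mathcal O)\big)\gg\frac{e^{3x}}x .
$$
*Consequently $\sum_{R(\mathcal O)\le x}h^+(\mathcal O)$ is not asymptotic to $e^{3x}/3x$.*

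*Proof.* Put $T=e^x$, and let $\Omega'$ consist of the points of $\Omega_{\mathbb Z}$ with $a\equiv b\equiv3\pmod8$.

For odd $m$ and $q$, this congruence cuts an $(m,q)$-grid down to an $(8m,q)$-grid. So for odd $n$, the proof of Proposition 5 applies under the congruence, with the main term divided by $64$. The proof of (9) with all variables odd gives $\sum_{n\le y,\ n\text{ odd}}\delta(n)=y/2+O(y^{2/3})$: the zeta values lose their Euler factors at $2$ and still cancel.

As in §5, the odd $n$ therefore contribute $(t/128+o(1))\,T^3/3$ to $\sum_{\Omega'}S_t$. Take $t=256$. All terms of $S_t$ and $S_{1/t}$ are nonnegative, so Lemma 2 and (10) give
$$
255\sum_{\Omega'}H\ \ge\ \sum_{\Omega'}S_{256}-256\sum_{\Omega_{\mathbb Z}}S_{1/256}\ \ge\ (1+o(1))\frac{T^3}3 .
$$

Discard the points at which $\lambda$ is not the fundamental unit of $A=\mathbb Z[\lambda]$. Such a $\lambda$ is not fundamental in any order, so these points contribute at most $\Psi(e^x)-\vartheta(x)$ to $\sum H$. By (11), this is $o(T^3)$. The remaining points give distinct orders $A$ with $R(A)\le x$, and their values of $H$ have sum $\gg T^3$.

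At each such point, $f\equiv(X-1)^3\pmod8$, so $(\lambda-1)/2$ is an algebraic integer. The order $B=\mathbb Z[(\lambda-1)/2]$ satisfies $4B\subset A\subsetneq B$. Every $A$-stable lattice $L$ lies between $4M$ and $M$, where $M=BL$ is $B$-stable. Hence $h^+(A)\le c_0h^+(B)$, where $c_0$ is the number of subgroups of $(\mathbb Z/4)^3$. Since every order containing $\lambda$ has regulator at most $x$,
$$
h^+(A)-h(A)\ \ge\ h^+(B)\ \ge\ \frac{h^+(A)}{c_0}\ \ge\ \frac{H(a,b)}{c_0\,x}.
$$
Summing over the remaining points proves the lower bound. The last assertion follows from Theorem 1. ∎

## References

[A] S. A. Altuğ, *Beyond endoscopy via the trace formula I: Poisson summation and isolation of special representations*, Compos. Math. 151 (2015), 1791–1820.

[BS] Z. I. Borevich and I. R. Shafarevich, *Number Theory*, Academic Press, 1966.

[CP] T. Cochrane and C. Pinner, *Using Stepanov's method for exponential sums involving rational functions*, J. Number Theory 116 (2006), 270–292.

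[D] A. Deitmar, *Class numbers of orders in cubic fields*, J. Number Theory 95 (2002), 150–166; arXiv:math/0005242.

[DE] T. Deng and M. Espinosa, *Beyond endoscopy for GL(3,ℚ): isolation of the residual spectrum via Poisson summation*, arXiv:2603.21506.

[DGS] A. Deitmar, Y. Gon and P. Spilioti, *A prime geodesic theorem for SL₃(ℤ)*, arXiv:1711.05361.

[DH] A. Deitmar and W. Hoffmann, *Asymptotics of class numbers*, Invent. Math. 160 (2005), 647–675. Our comments refer to arXiv:math/0310372.

[DL] N.-T. Dang and J. Li, *Equidistribution and counting of periodic flat tori*, arXiv:2202.08323.

[H] E. Hecke, *Über die Zetafunktion beliebiger algebraischer Zahlkörper*, Nachr. Ges. Wiss. Göttingen (1917), 77–89.

[Sa] P. Sarnak, *Class numbers of indefinite binary quadratic forms*, J. Number Theory 15 (1982), 229–247.

[SY] K. Soundararajan and M. P. Young, *The prime geodesic theorem*, J. Reine Angew. Math. 676 (2013), 105–120.

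[W] A. Weil, *On some exponential sums*, Proc. Nat. Acad. Sci. USA 34 (1948), 204–207.

[Y] Z. Yun, *Orbital integrals and Dedekind zeta functions*, arXiv:1303.2420.
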